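\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathrm{Kol}}}

\title{Sharp limit theorems for iteration stable tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the total surface area of an iteration stable (STIT) tessellation converges in the mod-Gaussian sense, for every dimension, convex window and directional distribution. The convergence holds on a half-plane whose boundary is given by a Cheeger-type constant of the window, and this half-plane is maximal. In the plane we deduce the exact speed in the central limit theorem of Schreiber and Th\"ale, confirming their conjecture that it is logarithmic, and large deviation asymptotics with a transition at the Cheeger constant. In dimension $d\ge3$ the non-Gaussian limit has a smooth density and is approached at the exact rate $R^{2-d}$. Its lower tail is exponential with the Cheeger constant as its rate, while its upper tail is of Poisson type. A Berry--Esseen bound for the surface increments is also given.

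\medskip\noindent
\emph{MSC:} primary 60D05, 60F05; secondary 60F10.\\
\emph{Keywords:} Berry--Esseen bound, Cheeger constant, large deviations, mod-Gaussian convergence, random tessellation, stochastic geometry.
\end{abstract}

\section{Introduction and results}

STIT tessellations, introduced by Nagel and Wei\ss{} \cite{NW}, are random mosaics of $\mathbb R^d$, $d\ge2$, generated by successive cell division. Cuts made early in the construction are large and influence the whole observation window. As a result, the fluctuations of these tessellations differ from those of weakly dependent models. In this paper we determine their fine asymptotics.

We first describe the model. Let $\cR$ be an even probability measure on the unit sphere whose support spans $\mathbb R^d$, and define a measure on hyperplanes by
\[
\Lambda=\int\!\!\int_{\mathbb R}\delta_{\{\langle\cdot,u\rangle=r\}}\,dr\,\cR(du).
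\]
A \emph{body} is a compact convex set $K$ with interior points. We write $|K|$ for its volume, $[K]$ for the set of hyperplanes meeting it, and $\lambda(K)=\Lambda([K])$. Start with a body $W$ as the only cell. Independently of the others, each cell $K$ is split by a hyperplane $H\in[K]$ at rate $\Lambda(dH)$, which creates the facet $K\cap H$. The state at time $t$ is the STIT tessellation $Y(t,W)$. Its facets have mean total area $t|W|$. With $W_R=RW$, put
\[
T_R=R^{1-d}\bigl(\Vol_{d-1}(Y(1,W_R))-R^d|W|\bigr),\qquad \sigma_R^2=\Var T_R .
\]

Schreiber and Th\"ale \cite{STlimit} proved three limit theorems as $R\to\infty$. First, the area of the facets born after a fixed positive time is asymptotically normal. Second, for $d=2$ the variable $T_R/\sqrt{V\log R}$ is asymptotically standard normal, where $V>0$ is the constant in \eqref{V} below. They conjectured that the speed of this convergence is logarithmic \cite[Remark 3]{STlimit}. Third, for $d\ge3$ the variable $T_R$ converges in law to a limit $\Xi$. They announced that $\Xi$ is never Gaussian, and proved this for a cube cut by coordinate hyperplanes through the bound $\P(\Xi>x)\ge e^{-Cx\log x}$. Non-Gaussian limits in the isotropic case, and extensions to other face functionals, are in \cite{STplane,SThigh}. Ergodic theorems for additive functionals are in \cite{MN}. We know of no earlier rate of convergence in law in any of the three theorems, and of no determination of the tails of $\Xi$.

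We sharpen all three results, for arbitrary $W$ and $\Lambda$. Let $\dK$ be the Kolmogorov distance and $\mathcal N$ a standard normal variable with distribution function $\Phi$.

\begin{theorem}\label{thm:incr}
Fix $0<s_0<1$ and let $I_R$ be the total area of the facets born in $W_R$ during $(s_0,1]$. Then
\[
\dK\Bigl(\frac{I_R-\E I_R}{\sqrt{\Var I_R}},\mathcal N\Bigr)=O\bigl(R^{-d/2}(\log R)^{2d-3}+R^{-2}\bigr).
\]
\end{theorem}

For the total area, the window enters through the constant
\begin{equation}\label{cheeger}
h=\inf\Bigl\{\frac{\lambda(K)}{|K|}:K\subset W\text{ a body}\Bigr\}\in(0,\infty).
\end{equation}

\begin{theorem}\label{thm:plane}
Let $d=2$. The limits $b=\lim(\sigma_R^2-V\log R)$ and $\kappa=\lim\E T_R^3$ exist, and the following hold as $R\to\infty$.
\begin{enumerate}
\item[(a)] We have
\[
(\log R)\,\dK\Bigl(\frac{T_R}{\sqrt{V\log R}},\mathcal N\Bigr)\to\frac{|b|}{2\sqrt{2\pi e}\,V},\qquad
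(\log R)^{3/2}\,\dK\Bigl(\frac{T_R}{\sigma_R},\mathcal N\Bigr)\to\frac{|\kappa|}{6\sqrt{2\pi}\,V^{3/2}} .
\]
\item[(b)] There is a positive analytic function $\Psi$ on $(-h,\infty)$ such that, for $x>-h$, $x\ne0$,
\[
\P(T_R/x\ge\sigma_R^2)\sim\frac{\Psi(x)}{|x|\sigma_R\sqrt{2\pi}}\,e^{-x^2\sigma_R^2/2}.
\]
\item[(c)] For $x\le-h$ we have $\sigma_R^{-2}\log\P(T_R\le x\sigma_R^2)\to hx+h^2/2$.
\end{enumerate}
\end{theorem}

Neither rate in (a) can be improved in general; see Remark \ref{rem:sharp}. By (b) and (c), the large deviation rate is quadratic down to $-h$ and linear beyond.

\begin{theorem}\label{thm:space}
Let $d\ge3$ and let $\Xi$ be the limit in law of $T_R$.
\begin{enumerate}
\item[(a)] $\Xi$ has an infinitely differentiable density $p$ and, uniformly in $x\in\mathbb R$,
\[
R^{d-2}\bigl(\P(T_R\le x)-\P(\Xi\le x)\bigr)\to-\frac{V}{2(d-2)}\,p'(x).
\]
In particular, $\dK(T_R,\Xi)$ is of exact order $R^{2-d}$.
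\item[(b)] $\lim_{x\to\infty}x^{-1}\log\P(\Xi<-x)=-h$.
\item[(c)] There are $c,C>0$ with $e^{-Cx\log x}\le\P(\Xi>x)\le e^{-cx\log x}$ for all large $x$. In particular, $\Xi$ is not Gaussian.
\end{enumerate}
\end{theorem}

The constant $h$ has a simple meaning. Keeping a body $K$ uncut until time $t$ has probability $e^{-\lambda(K)t}$ and removes about $|K|t$ units of area. The theorems show that no cheaper way to produce a large deficit exists. In the isotropic planar case $\pi\lambda$ is the perimeter, and $\pi h$ is the classical Cheeger constant of $W$, since the Cheeger set is convex \cite{KL}. For the isotropic model in the unit ball, Urysohn's inequality gives $h=2/|W|$. For the unit cube with $\cR$ uniform on the coordinate directions, the inequality of arithmetic and geometric means gives $h=1$.

These results rest on a single statement about Laplace transforms, Theorem \ref{thm:mod}, which is an instance of mod-Gaussian convergence in the sense of \cite{JKN,FMN}. We use the martingale and the variance formula of \cite{STlimit,STsecond}. Controlling a Laplace transform through a splitting recursion is an idea familiar from R\"osler's analysis of Quicksort \cite{Ro}. The difficulty here is that the recursion runs over all convex bodies, including arbitrarily thin ones. We handle it by a contraction argument for bodies of small volume, followed by an induction on the volume.

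Section \ref{sec:back} collects the required facts and states the results for direction-dependent functionals. Section \ref{sec:proofs} contains the proofs.

\section{Background material and statement of the mod-Gaussian limit theorem}\label{sec:back}

Let $\zeta$ be a bounded, even, measurable function on the sphere that does not vanish $\cR$-almost everywhere. For a facet $f$ with normal $u$ put $\phi(f)=\zeta(u)\Vol_{d-1}(f)$, and let $\Sigma_\phi(Y)$ be the sum of $\phi$ over the facets created in the construction of $Y$. The surface area corresponds to $\zeta\equiv1$. Changing the sign of $\zeta$ if necessary, we assume that $m=\int\zeta\,d\cR\ge0$. By Fubini's theorem, $\int_{[K]}\phi(K\cap H)\Lambda(dH)=m|K|$. For bodies $K\subset W$ and $z\in\mathbb C$ define
\[
X(t,K)=\Sigma_\phi(Y(t,K))-mt|K|,\qquad v(t,K)=\Var X(t,K),\qquad u_z(t,K)=\E e^{zX(t,K)} .
\]
Write $X_t=X(t,W)$ and $\sigma_t^2=v(t,W)$. Let $\cC_t$ be the set of cells of $Y(t,W)$, let $S_t$ be the total area of its facets, and let $(\cF_t)$ be the natural filtration.

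Positive constants $c,C$ may change from line to line. They may depend on $\Lambda$, $\zeta$, $W$ and on parameters that have been fixed, but not on times or on $K\subset W$. The formula $\|e\|=\int|\langle e,u\rangle|\cR(du)$ defines a norm, and $c\diam K\le\lambda(K)\le\diam K$.

We use the following properties of the model.
\begin{itemize}
\item The construction does not explode and the cells evolve independently \cite{NW}. Thus
\begin{equation}\label{branch}
\E\bigl[e^{z(X_{s+\tau}-X_s)}\mid\cF_s\bigr]=\prod_{K\in\cC_s}u_z(\tau,K).
\end{equation}
\item The process $(Y(t,W_R))_t$ has the law of $(R\,Y(Rt,W))_t$. Hence $T_R$ has the law of $X_R$, and $I_R-\E I_R$ has the law of $R^{d-1}(X_R-X_{s_0R})$.
\item For measurable $F\ge0$, the value of $\E\sum_{K\in\cC_t}F(K)$ is unchanged if $\cC_t$ is replaced by the cells into which a Poisson hyperplane process of intensity $t\Lambda$ divides $W$ \cite[Theorem 1]{STgeom}.
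\end{itemize}

Let $\mu$ be the measure on $\mathbb R^d$ obtained by integrating $\zeta(u)^2$ times Lebesgue measure on $u^\perp$ against $\cR(du)$. It is homogeneous of degree $d-1$. Therefore
\begin{equation}\label{V}
\int F(\|e\|)\mu(de)=\frac{V}{(d-2)!\,|W|}\int_0^\infty F(r)r^{d-2}dr,\qquad\text{where }V=|W|\int e^{-\|e\|}\mu(de).
\end{equation}
The next statement is Propositions 1 and 2 of \cite{STlimit} in this notation; see also \cite{STsecond}.

\begin{proposition}
$X(t,K)$ is a centred martingale in $t$, and
\begin{equation}\label{var}
v(t,K)=\int|K\cap(K-e)|\,k_t(e)\,\mu(de),\qquad k_t(e)=\frac{1-e^{-t\|e\|}}{\|e\|}.
\end{equation}
Moreover, $\partial_t\sigma_t^2=\E\sum_{K\in\cC_t}\int_{[K]}\phi(K\cap H)^2\Lambda(dH)$.
\end{proposition}

Since $|W\cap(W-e)|=|W|+O(\|e\|)$, it follows that
\begin{equation}\label{dv}
0\le\partial_tv(t,K)\le C|K|(1+t)^{1-d},\qquad \partial_t\sigma_t^2=Vt^{1-d}+O(t^{-d}).
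\end{equation}
For $d=2$ this gives $\sigma_t^2=V\log t+b+o(1)$. For $d\ge3$ we have $v(t,K)\le C|K|\lambda(K)^{d-2}$, so $X(t,K)$ converges almost surely and in $L^2$. In that case we allow $t=\infty$, and $\Xi=X_\infty$.

We can now state the main result. Put $\theta=h/m$, with $\theta=\infty$ if $m=0$, and
\[
\psi_z(t,K)=u_z(t,K)\,e^{-z^2v(t,K)/2}.
\]

\begin{theorem}\label{thm:mod}
Let $d\ge2$. As $t\to\infty$, the functions $z\mapsto\psi_z(t,W)$ converge locally uniformly on the half-plane $\{\operatorname{Re}z>-\theta\}$ to an analytic function $\Psi$ that is positive on $(-\theta,\infty)$. For real $z<-\theta$, they tend to infinity exponentially fast in $t$.
\end{theorem}

\begin{theorem}\label{thm:gen}
Theorems \ref{thm:incr}--\ref{thm:space} hold with the surface area replaced by $\Sigma_\phi$, with $h$ replaced by $\theta$, and with $\Psi$ as in Theorem \ref{thm:mod}. If $m=0$, Theorem \ref{thm:plane}(c) is void and the limit in Theorem \ref{thm:space}(b) is $-\infty$.
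\end{theorem}

\begin{remark}
We do not claim that the rate in Theorem \ref{thm:incr} is optimal. We also leave open the behaviour of $\psi_z$ at $z=-\theta$ and the best constants in Theorem \ref{thm:space}(c).
\end{remark}

Two general results will be used. The first is Esseen's inequality \cite[Section XVI.3]{Fe}. If $F$ is a distribution function, and $G$ is a smooth function of bounded variation with the same limits at $\pm\infty$, then their Fourier--Stieltjes transforms satisfy, for every $T>0$,
\begin{equation}\label{esseen}
\sup|F-G|\le\int_{-T}^T\frac{|\hat F(y)-\hat G(y)|}{|y|}\,dy+\frac{8\sup|G'|}{T}.
\end{equation}
The second is the Gaussian case of \cite[Theorem 4.2.1]{FMN}.

\begin{proposition}\label{prop:FMN}
Let $t_n\to\infty$. Suppose that $e^{-t_nz^2/2}\E e^{zZ_n}\to\Psi(z)$ locally uniformly on an open vertical strip containing $0$, and that $\Psi$ has no real zero there. Then $\P(Z_n\ge xt_n)\sim\Psi(x)e^{-t_nx^2/2}/(x\sqrt{2\pi t_n})$ for each $x>0$ in the strip.
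\end{proposition}

\section{Proofs}\label{sec:proofs}

We work with general $\phi$ throughout, so the proofs of Theorems \ref{thm:incr}--\ref{thm:space} also prove Theorem \ref{thm:gen}. When $H$ splits $K$ into $K^+$ and $K^-$, we abbreviate $\phi=\phi(K\cap H)$, $\lambda=\lambda(K)$ and $F_\pm=F(K^\pm)$ for any function $F$ of a body. Integrals against $d\Lambda$ extend over $[K]$.

We begin with two elementary estimates. For real $x$, the process
\[
\exp\Bigl(xX_t-\int_0^t\sum_{K\in\cC_s}\int(e^{x\phi}-1-x\phi)\,d\Lambda\,ds\Bigr)
\]
is a positive local martingale. Also $|\phi|\le C$ and $\sum_K\int|\phi|\,d\Lambda\le C$. The same is true with $W$ replaced by any body $K\subset W$, so
\begin{equation}\label{apriori}
u_x(t,K)\le\exp(Cx^2e^{C|x|}t).
\end{equation}

Next put $\delta_t=v(t,K)-v(t,K^+)-v(t,K^-)$. By \eqref{var}, $\delta_t=\int\omega\,k_t\,d\mu$, where $\omega(e)$ is the volume of the set of $x\in K\cap(K-e)$ that $H$ separates from $x+e$. We have $\omega(e)\le C\|e\|\Vol_{d-1}(K\cap H)$, and $\omega(e)=0$ if $\|e\|>\lambda$. Since $0\le k_{r+\tau}(e)-k_r(e)\le e^{-r\|e\|}/\|e\|$, we get
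\begin{equation}\label{delta}
0\le\delta_{r+\tau}-\delta_r\le C\Vol_{d-1}(K\cap H)\min(\lambda,1/r)^{d-1}.
\end{equation}
In particular, $\delta_t$ increases from $0$ to a limit $\delta_\infty\le C\Vol_{d-1}(K\cap H)\lambda^{d-1}$, also when $d=2$.

\begin{lemma}\label{lem:geom}
There is $c_0\in(0,1)$ such that, for every body $K$ and every $0<\eps<1$:
\begin{enumerate}
\item[(i)] $\Lambda\{H\in[K]:\max\lambda(K^\pm)\le(1-c_0)\lambda\}\ge c_0\lambda$;
\item[(ii)] $\Lambda\{H\in[K]:\min|K^\pm|\le\eps|K|\}\le2\eps^{1/d}\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(K,u)$ be the width of $K$ in direction $u$, so that $\lambda=\int w(K,u)\cR(du)$. Choose $u_0$ in the support of $\cR$ with $w(K,u_0)\ge\lambda$. The width functions of subsets of $K$ are Lipschitz with constant $\diam K\le C\lambda$. Hence there is a cap $U$ around $u_0$, with radius depending only on $\Lambda$, on which each of them oscillates by at most $\lambda/10$. Compactness of the support gives $\cR(U)\ge c$.

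Suppose $H$ has normal $u\in U$ and meets the middle third of the width of $K$. Then for all $u'\in U$,
\[
w(K^\pm,u')\le\tfrac23w(K,u)+\tfrac{\lambda}{10}\le w(K,u')-\tfrac13w(K,u)+\tfrac{2\lambda}{10}\le w(K,u')-\tfrac\lambda{10}.
\]
So $\lambda(K^\pm)\le(1-\cR(U)/10)\lambda$. These hyperplanes have measure at least $\frac3{10}\cR(U)\lambda$, which proves (i).

A cap of $K$ whose height is a fraction $q$ of the width contains a translate of $qK$. This proves (ii).
\end{proof}

Conditioning on the first split gives
\[
u_z(t,K)=e^{-t(\lambda+zm|K|)}+\int_0^te^{-(t-s)(\lambda+zm|K|)}\int e^{z\phi}u_z(s,K^+)u_z(s,K^-)\,d\Lambda\,ds .
\]
Differentiating in $t$ and comparing coefficients of $z^2$ yields $\partial_tv=\int(\phi^2-\delta_t)\,d\Lambda$. With $J_t=z\phi-z^2\delta_t/2$, the function $\psi=\psi_z$ therefore satisfies $\psi(0,K)=1$ and
\begin{equation}\label{ode}
\partial_t\psi=\int\Bigl[e^{J_t}\psi_+\psi_--\bigl(1+J_t+\tfrac12z^2\phi^2\bigr)\psi\Bigr]d\Lambda .
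\end{equation}
The point of this normalization is that, by \eqref{delta}, the coefficients in \eqref{ode} are bounded uniformly in time. We first solve the equation for bodies of small volume, whose diameter need not be small.

\begin{lemma}\label{lem:small}
For each $r>0$ there are $\eps,C>0$ with the following property. If $|z|\lambda(K_0)^{d-1}\le r$ and $|z||K_0|^{1-1/d}\le\eps$, then $\psi_z(t,K_0)$ converges as $t\to\infty$, and
\[
|\psi_z(t,K_0)-1|\le C|z|^3|K_0|\lambda(K_0)^{2d-3}\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Let $K$ range over the bodies contained in $K_0$, and let $\eps\le1$. Constants may depend on $r$, but not on $z$ or $\eps$. Since $|K|\le C\lambda^d$, we have $|z||K|/\lambda\le C\eps$.

By \eqref{ode}, $f=\psi-1$ solves $f=\mathcal Tf$, where
\begin{align*}
\mathcal Tf(t,K)&=\int_0^te^{-(t-s)\lambda}\,\mathcal Mf(s,K)\,ds,\\
\mathcal Mf&=\int\Bigl[E+e^J(f_++f_-+f_+f_-)-\bigl(J+\tfrac12z^2\phi^2\bigr)f\Bigr]d\Lambda,
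\end{align*}
and $E=e^J-1-J-\frac12z^2\phi^2$. Put $a=|z|\Vol_{d-1}(K\cap H)$. Then $a\le C|z|\lambda^{d-1}\le C$ and $\int a\,d\Lambda=|z||K|$. From \eqref{delta} we obtain
\[
|e^J-1|+\bigl|J+\tfrac12z^2\phi^2\bigr|\le Ca,\qquad
|E|\le\tfrac12|J-z\phi||J+z\phi|+C|J|^3\le Ca\,(|z|\lambda^{d-1})^2 .
\]

Use the weight $g(K)=|K|\lambda^{2d-3}$ and the norm $\|f\|_g=\sup_{t,K}|f(t,K)|/g(K)$ on measurable functions. The bound on $E$ gives $|\mathcal M0|\le C_1|z|^3\lambda g$, hence $\|\mathcal T0\|_g\le C_1|z|^3$. We always have $g_++g_-\le g$, and Lemma \ref{lem:geom}(i) gives
\[
\int(g_++g_-)\,d\Lambda\le(1-\gamma)\lambda g,\qquad\gamma=c_0^2 .
\]
Let $L=2C_1|z|^3/\gamma$. Then $Lg\le C(|z|\lambda^{d-1})^2|z||K|/\lambda\le C\eps$. For $f,\tilde f$ in the ball of radius $L$ it follows that
\[
|\mathcal Mf-\mathcal M\tilde f|\le\bigl(1-\gamma+C|z||K|/\lambda+CLg\bigr)\lambda g\,\|f-\tilde f\|_g\le(1-\gamma/2)\lambda g\,\|f-\tilde f\|_g,
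\]
provided $\eps$ is small. Thus $\mathcal T$ maps this ball into itself and is a strict contraction on it.

By \eqref{apriori}, $\psi-1$ is bounded on bounded time intervals, uniformly in $K$. The map $\mathcal M$ is Lipschitz on bounded sets in the supremum norm. So Gronwall's lemma identifies $\psi-1$ with the fixed point of $\mathcal T$ in the ball.

Finally, consider the elements of the ball that converge as $t\to\infty$ for every $K$. They form a closed nonempty set, which $\mathcal T$ preserves by dominated convergence because $\delta_t\to\delta_\infty$. The fixed point therefore belongs to it.
\end{proof}

\begin{lemma}\label{lem:global}
If $Z$ is a compact subset of $\{\operatorname{Re}z>-\theta\}$, then $|\psi_z(t,K)|$ is bounded uniformly in $z\in Z$, $t\ge0$ and $K\subset W$. For fixed real $x>-\theta$ we have $|\log\psi_x(t,K)|\le C|K|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small} there is $a_0>0$ such that $|\psi_z(t,K)-1|\le C|K|\le1/2$ whenever $z\in Z$ and $|K|\le a_0$. Let $|K|>a_0$. Variation of constants in \eqref{ode} gives
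\begin{equation}\label{renewal}
\psi(t,K)=e^{-Q(0,t)}+\int_0^te^{-Q(s,t)}\int e^{J_s}\psi(s,K^+)\psi(s,K^-)\,d\Lambda\,ds,
\end{equation}
where $Q(s,t)=(t-s)(\lambda+zm|K|)+\frac12z^2(v(t,K)-v(s,K))$. By the definition of $h$,
\[
\operatorname{Re}(\lambda+zm|K|)\ge(h+m\operatorname{Re}z)|K|\ge c .
\]
By \eqref{dv}, $v(t,K)-v(s,K)\le C\log(1+t-s)$. Hence $|e^{-Q(s,t)}|\le Ce^{-c(t-s)}$, and
\begin{equation}\label{quad}
|\psi(t,K)|\le C+C\sup_{s\le t}\int|\psi(s,K^+)\psi(s,K^-)|\,d\Lambda .
\end{equation}

For $T<\infty$, let $M(a)$ be the supremum of $|\psi_z(t,K)|$ over $z\in Z$, $t\le T$ and $|K|\le a$. It is finite by \eqref{apriori}. Let $0<\eta<a_0\le a<|K|\le a+\eta$. If both parts of $K$ have volume at least $\eta$, then both have volume at most $a$. Otherwise one of the two factors in \eqref{quad} has modulus at most $3/2$. By Lemma \ref{lem:geom}(ii), the second case occurs on a set of hyperplanes of measure at most $C\eta^{1/d}$. Therefore
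\[
M(a+\eta)\le C+CM(a)^2+C\eta^{1/d}M(a+\eta),
\]
with $C$ independent of $a$, $\eta$ and $T$. Fix $\eta$ so small that $C\eta^{1/d}\le1/2$, and absorb the last term. Finitely many steps, starting from $M(a_0)\le3/2$, bound $M(|W|)$ independently of $T$.

For real $z=x$ it remains to bound $\psi_x$ from below. All terms in \eqref{renewal} are positive, and $e^{-Q(s,t)}\ge c$ when $t-s\le1$. By Lemma \ref{lem:geom}(ii), hyperplanes of measure at least $\lambda/2\ge c$ cut $K$ into two parts of volume at most $q|K|$, where $q=1-4^{-d}$. Let $\ell(a)$ be the infimum of $\psi_x(t,K)$ over $t\ge0$ and $|K|\le a$. We use the first term of \eqref{renewal} for $t\le1$, and the integral over $[t-1,t]$ otherwise. This gives $\ell(a/q)\ge c\min(1,\ell(a)^2)$ for $a\ge a_0$. Since $\ell(a_0)\ge1/2$, we conclude that $\ell(|W|)>0$.
\end{proof}

The next lemma quantifies the effect of leaving a body uncut.

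\begin{lemma}\label{lem:freeze}
Let $m>0$, and fix a body $K\subset W$ and $0<\eps<1$. For all large $t$,
\[
\P\bigl(X_t\le-(1-\eps)m|K|t\bigr)\ge\tfrac12e^{-\lambda(K)t}.
\]
\end{lemma}

\begin{proof}
As long as $K$ is uncut, the cell $K_s$ containing it is split by a hyperplane of $[K]$ at the constant rate $\lambda(K)$. So $K$ survives until time $t$ with probability $e^{-\lambda(K)t}$. Given this event, the process up to time $t$ has the law $\mathbb Q$ of the construction in which those splits are suppressed. Under $\mathbb Q$,
\[
X_t+\int_0^t\int_{[K]}\phi(K_s\cap H)\Lambda(dH)\,ds
\]
is a centred martingale with variance $O(t)$. The inner integral is at least $m|K|-C\Lambda([K_s]\setminus[K])$. It therefore suffices to show that $\E_{\mathbb Q}\Lambda([K_s]\setminus[K])\to0$.

Under $\mathbb Q$, $K_s$ is the cell containing $K$ in the Poisson hyperplane tessellation of $W$ whose intensity is $s\Lambda$ restricted to $[W]\setminus[K]$. Let $H\in[W]\setminus[K]$ have its normal in the support of $\cR$. The hyperplanes strictly separating $K$ from $H\cap W$ form an open subset of $[W]\setminus[K]$. This set contains a translate of $H$, so it has positive measure. Hence $\mathbb Q(H\in[K_s])\to0$, and dominated convergence finishes the proof.
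\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
The entire functions $z\mapsto\psi_z(t,W)$ are locally bounded on the half-plane, uniformly in $t$, by Lemma \ref{lem:global}. They converge near $0$ by Lemma \ref{lem:small}. Vitali's theorem gives locally uniform convergence, and the second part of Lemma \ref{lem:global} gives positivity of the limit.

For real $z<-\theta$, choose $K$ and $\eps$ with $(1-\eps)m|z||K|>\lambda(K)$. By Lemma \ref{lem:freeze}, $u_z(t,W)$ grows exponentially in $t$, while $\sigma_t^2=O(\log t)$.
\end{proof}

Rates of convergence require information on the characteristic function at large arguments. We obtain it by conditioning on a time at which all cells are small. Put
\[
B(s,\tau)=\Var(X_{s+\tau}-X_s\mid\cF_s)=\sum_{K\in\cC_s}v(\tau,K).
\]
Then $\E B(s,\tau)=\sigma_{s+\tau}^2-\sigma_s^2$, and $B(s,\tau)\le\sigma_\tau^2$ because $\delta_\tau\ge0$. The points $x\in W$ for which the segment $[x,x+e]$ meets a facet or $\partial W$ have volume at most $C\|e\|(S_s+1)$. So \eqref{var} gives
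\begin{equation}\label{Blow}
B(s,\tau)\ge\int\bigl(|W|-C\|e\|(S_s+1)\bigr)_+\,k_\tau(e)\,\mu(de).
\end{equation}

\begin{lemma}\label{lem:good}
Fix $k\ge1$. There is $A>0$ such that for large $s$ there are events $G_s\in\cF_s$ with $\P(G_s^c)\le s^{-k}$ on which the following hold, with $\rho_s=As^{-1}\log s$ and uniformly in $\tau$:
\begin{enumerate}
\item[(i)] $\lambda(K)\le\rho_s$ for all $K\in\cC_s$;
\item[(ii)] $B(s,\tau)\ge c\int_0^{c/s}(1-e^{-\tau r})r^{d-3}dr$;
\item[(iii)] for real $y$ with $|y|\rho_s^{d-1}\le c$ and all $K\in\cC_s$,
\[
u_{iy}(\tau,K)=\exp\bigl(-\tfrac12y^2v(\tau,K)+O(|y|^3|K|\rho_s^{2d-3})\bigr).
\]
\end{enumerate}
Moreover, for large $s$, $\Var B(s,\tau)\le Cs^{2-2d}$ if $d\ge3$, and $\Var B(s,\tau)\le Cs^{-2}(\log s)^3$ if $d=2$.
\end{lemma}

\begin{proof}
Cover $W$ by $O(\rho_s^{-d})$ balls of radius $\eps\rho_s$, where $\eps$ is a small constant. A cell with $\lambda(K)>\rho_s$ meets two of these balls whose centres are at distance at least $\rho_s/2$. The hyperplanes separating two such balls have measure at least $c\rho_s$. In the Poisson tessellation, a cell can meet both balls only if none of these hyperplanes occurs, and $n$ hyperplanes create at most $(n+1)^d$ cells. By the comparison of mean values in Section \ref{sec:back}, (i) fails with probability at most $C\rho_s^{-2d}s^de^{-cs\rho_s}$. This is at most $s^{-k}/2$ if $A$ is large.

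By \eqref{apriori} with $\zeta\equiv1$ and small $x>0$, we have $\P(S_s>2s|W|)\le e^{-cs}$. Let $G_s$ be the event that (i) holds and $S_s\le2s|W|$. Then (ii) follows from \eqref{Blow} and \eqref{V}, and (iii) follows from Lemma \ref{lem:small}.

For the variance, consider the bounded martingale of finite variation
\[
\E[B(s,\tau)\mid\cF_r]=\sum_{K\in\cC_r}\bigl(v(s-r+\tau,K)-v(s-r,K)\bigr),\qquad0\le r\le s .
\]
A split at time $r$ makes it jump by $-(\delta_{s-r+\tau}-\delta_{s-r})$. So by \eqref{delta},
\[
\Var B(s,\tau)\le C\int_0^s\E\sum_{K\in\cC_r}\int\Vol_{d-1}(K\cap H)^2\min\bigl(\lambda,(s-r)^{-1}\bigr)^{2d-2}d\Lambda\,dr .
\]
By \eqref{dv} with $\zeta\equiv1$, the range $r\le s/2$ contributes at most $Cs^{2-2d}\int_0^s(1+r)^{1-d}dr$. For $r>s/2$ the sum over cells is at most $C\max_K\lambda(K)^{3d-3}$. By (i) with $k=3d$, this range contributes at most $Cs^{4-3d}(\log s)^{3d-3}$. Both stated bounds follow.
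\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incr}]
Put $t=R$, $s=s_0t$ and $\varrho=t^{-d/2}(\log t)^{2d-3}$. By \eqref{dv}, $\sigma^2=\sigma_t^2-\sigma_s^2$ is of exact order $t^{2-d}$. The variable $\beta=B(s,t-s)/\sigma^2$ has mean $1$ and is at most $Ct^d$. We apply Lemma \ref{lem:good} with $k=3d$. It gives $\Var\beta\le C(\varrho+t^{-2})$, and $\beta\ge c$ on $G_s$.

Let $\Pi(\xi)$ be the conditional characteristic function of $(X_t-X_s)/\sigma$ given $\cF_s$, and let $|\xi|\le c_1/\varrho$ with $c_1$ small. Then part (iii) applies with $y=\xi/\sigma$. Together with \eqref{branch}, it shows that $\Pi(\xi)=\exp(-\xi^2\beta/2+O(|\xi|^3\varrho))$ on $G_s$. Taylor expansion in $\beta$ gives, on $G_s$,
\[
\Bigl|\Pi(\xi)-e^{-\xi^2/2}+\tfrac12\xi^2(\beta-1)e^{-\xi^2/2}\Bigr|\le C\bigl(|\xi|^3\varrho+\xi^4(\beta-1)^2\bigr)e^{-c\xi^2}.
\]
Off $G_s$ the left side is at most $\xi^2(1+\beta)$. Taking expectations, we find
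\[
|\E\Pi(\xi)-e^{-\xi^2/2}|\le C(\varrho+t^{-2})(|\xi|^3+\xi^4)e^{-c\xi^2}+C\xi^2t^{-2d}.
\]
Now \eqref{esseen} with $T=c_1/\varrho$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Write $t=R$ and $\sigma=\sigma_t$. By Theorem \ref{thm:mod} and Cauchy's estimates, $\kappa_t=\E X_t^3$ converges to $\kappa=\Psi'''(0)$. For the same reason there is $\eps>0$ such that, uniformly in $t$ and $|y|\le\eps$,
\[
\E e^{iyX_t}=e^{-y^2\sigma^2/2}\bigl(1+\kappa_t(iy)^3/6+O(y^4)\bigr).
\]
For $\eps\le|y|\le t^{1/4}$, condition on $\cF_s$ with $s=\sqrt t$. On $G_s$ we have $B(s,t-s)\ge c\log t$ and $|y|\rho_s=o(1)$. So \eqref{branch} and Lemma \ref{lem:good} give $|\E e^{iyX_t}|\le Ct^{-c}$. Applying \eqref{esseen} to $X_t/\sigma$ with $T=\sigma t^{1/4}$, we obtain, uniformly in $x$,
\[
\P(X_t\le\sigma x)=\Phi(x)+\frac{\kappa_t}{6\sigma^3}(1-x^2)\Phi'(x)+O(\sigma^{-4}).
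\]
Since $\sup|(1-x^2)\Phi'(x)|=(2\pi)^{-1/2}$, the second limit in (a) follows. The first follows from
\[
\frac{\sqrt{V\log t}}{\sigma}=1-\frac{b+o(1)}{2V\log t}\qquad\text{and}\qquad\sup|x\Phi'(x)|=(2\pi e)^{-1/2}.
\]

Part (b) is Proposition \ref{prop:FMN}, applied to $X_t$ and to $-X_t$.

For (c), let $x\le-\theta$. For $-\theta<q<0$, Theorem \ref{thm:mod} and Markov's inequality give $\P(X_t\le x\sigma^2)\le Ce^{(q^2/2-qx)\sigma^2}$. Letting $q\downarrow-\theta$ gives the upper bound.

For the lower bound, fix $0<r<\theta$, $0<\eps<1$ and a body $K_0\subset W$. Put
\[
s=\frac{(|x|-r)\sigma^2}{(1-\eps)m|K_0|},\qquad D=\{X_s\le(x+r)\sigma^2,\ S_s\le s^2\}.
\]
Note that $s$ is of order $\log t$. By \eqref{apriori}, $\P(S_s>s^2)\le e^{Cs-s^2}$. So Lemma \ref{lem:freeze} gives $\P(D)\ge\frac14e^{-\lambda(K_0)s}$ for large $t$.

Restricting \eqref{Blow} to $\|e\|\le s^{-3}$ and using \eqref{V}, we see that $B(s,t-s)\ge(1-o(1))V\log t$ on $D$. Also $B(s,t-s)\le\sigma^2$. By \eqref{branch} and Lemma \ref{lem:global}, for each real $q>-\theta$,
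\[
\sigma^{-2}\log\E[e^{q(X_t-X_s)}\mid\cF_s]=\frac{q^2B(s,t-s)}{2\sigma^2}+O(\sigma^{-2})\to\frac{q^2}2
\]
uniformly on $D$. The lower bound in the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} uses only tilts near $-r$. Applied along any sequence of realizations in $D$, it yields
\[
\P(X_t-X_s\le-r\sigma^2\mid\cF_s)\ge e^{-(r^2/2+o(1))\sigma^2}\qquad\text{uniformly on }D.
\]
Hence
\[
\liminf\sigma^{-2}\log\P(X_t\le x\sigma^2)\ge-\frac{(|x|-r)\lambda(K_0)}{(1-\eps)m|K_0|}-\frac{r^2}2 .
\]
Let $\eps\downarrow0$, $\lambda(K_0)/|K_0|\to h$ and $r\uparrow\theta$. The right side tends to $\theta x+\theta^2/2$.
\end{proof}

\begin{remark}\label{rem:sharp}
Both rates in Theorem \ref{thm:plane}(a) are attained. By scaling, the constant $b$ of the window $aW$ is $a^2(b+V\log a)$. It is nonzero for all but one value of $a$.

For $\kappa$, compare coefficients of $z^3$ in \eqref{ode} and solve the resulting linear equation. This gives
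\[
\kappa_t=\int_0^t\E\sum_{K\in\cC_s}\int(\phi^3-3\phi\,\delta_{t-s})\,d\Lambda\,ds .
\]
By \eqref{delta} and Lemma \ref{lem:good}(i), we may let $t\to\infty$ under the integrals. Take $W=[0,1]^2$, $\zeta\equiv1$ and $\cR$ uniform on the coordinate directions. Double $\Lambda$, which only changes the time scale. For an $\alpha\times\beta$ rectangle the innermost integral is then $\alpha\beta(\alpha^2+\beta^2-6\alpha\beta)$. Hence $\kappa=\int_0^\infty(2\E\alpha_s^2-6(\E\alpha_s)^2)\,ds$, where $\alpha_s$ is the length of the interval containing a uniform point in a rate $s$ Poisson partition of $[0,1]$. With independent uniform variables $U_i$, Jensen's inequality gives
\[
\kappa=2\,\E\frac1{\max_{i\le3}U_i-\min_{i\le3}U_i}-6\,\E\frac1{|U_1-U_2|+|U_3-U_4|}\le2\cdot3-6\cdot\frac32<0 .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:space}]
(a) Let $\chi_t(y)=\E e^{iyX_t}$ and $T=(t/2)^{d-3/2}$. We claim that for every fixed $n$,
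\begin{equation}\label{chi}
|\chi_\infty(y)|\le\frac{C}{(1+|y|)^{n}}\quad(y\in\mathbb R),\qquad
|\chi_t(y)-\chi_\infty(y)|\le\frac{Ct^{2-d}y^2}{(1+|y|)^{n}}\quad(|y|\le T).
\end{equation}
The martingale property and \eqref{dv} give
\begin{equation}\label{onecell}
|u_{iy}(\infty,K)-u_{iy}(\tau,K)|\le\tfrac12y^2\bigl(v(\infty,K)-v(\tau,K)\bigr)\le Cy^2|K|\tau^{2-d}.
\end{equation}
This settles \eqref{chi} for bounded $y$.

For large $|y|\le T$, define $s\le t/2$ by $|y|=s^{d-3/2}$. Then $|y|\rho_s^{d-1}$ is small. On $G_s$, both $|u_{iy}(t-s,K)|$ and $|u_{iy}(\infty,K)|$ are at most
\[
e_K=\exp\bigl(-\tfrac12y^2v(t-s,K)+C|y|^3|K|\rho_s^{2d-3}\bigr).
\]
We have $e_K\ge1/2$, because $v(\infty,K)\le C\rho_s^{2d-2}$. Lemma \ref{lem:good}(ii) gives $B(s,t-s)\ge cs^{2-d}$, so
\[
\prod_{K\in\cC_s}e_K\le\exp\bigl(-cs^{d-1}+Cs^{d-3/2}(\log s)^{2d-3}\bigr)\le Ce^{-s}.
\]
By \eqref{branch}, $|\chi_\infty(y)|\le Ce^{-s}+s^{-k}$.

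Next, telescope the difference of the products \eqref{branch} for $\tau=\infty$ and $\tau=t-s$, and use \eqref{onecell}. The difference is at most $Cy^2t^{2-d}e^{-s}$ on $G_s$, and at most $Cy^2t^{2-d}$ everywhere. Since $k$ is arbitrary, \eqref{chi} follows. All derivatives of $\chi_\infty$ are bounded, because $\Xi$ has exponential moments by Theorem \ref{thm:mod} and Fatou's lemma. By interpolation they all decay rapidly. So $\Xi$ has a density $p$ in the Schwartz class.

Put $\eps_t=Vt^{2-d}/(2(d-2))$. By \eqref{dv} and Lemma \ref{lem:good}, $B(t,\infty)/(2\eps_t)\to1$ in $L^2$. For fixed $y$, \eqref{branch} and Lemma \ref{lem:good}(iii) give
\[
\chi_\infty(y)-\chi_t(y)=-\tfrac12y^2\,\E\bigl[e^{iyX_t}B(t,\infty)\bigr]+o(t^{2-d})=-\eps_ty^2\chi_\infty(y)+o(t^{2-d}).
\]
Apply \eqref{esseen} to the law of $X_t$ and to $G(x)=\P(\Xi\le x)-\eps_tp'(x)$, whose transform is $(1+\eps_ty^2)\chi_\infty(y)$. By \eqref{chi} and dominated convergence, the integral is $o(t^{2-d})$. So is $1/T$, and (a) is proved.

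\medskip
(b) By Theorem \ref{thm:mod} and Fatou's lemma, $\E e^{q\Xi}<\infty$ for all $q>-\theta$. This gives the upper bound. For the lower bounds here and in (c) we use the Chebyshev step from \cite{STlimit}. Since $B(s,\infty)\le\sigma_\infty^2$,
\begin{equation}\label{cheb}
\P(|\Xi-X_s|\le2\sigma_\infty\mid\cF_s)\ge3/4 .
\end{equation}
If $m>0$, then Lemma \ref{lem:freeze} and \eqref{cheb} give
\[
\liminf_{x\to\infty} x^{-1}\log\P(\Xi<-x)\ge-\frac{\lambda(K)}{(1-\eps)m|K|}
\]
for all bodies $K\subset W$ and $0<\eps<1$. This proves (b).

\medskip
(c) We start with the lower bound. After a translation, $W$ contains the ball of radius $2r$ around $0$ for some $r>0$. Since $m\ge0$, we have $\zeta\ge c$ on a set of positive $\cR$-measure. Fix a small $\eps>0$. For each $n$, the pigeonhole principle gives a subset $U_n$ of this set with diameter at most $\eps/n$ and $\cR(U_n)\ge cn^{1-d}$.

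For $1\le j\le n$, let $\mathcal H_j$ consist of the hyperplanes $\{\langle\cdot,u\rangle=q\}$ with $u\in U_n$ and $(j-\frac12)r/n\le q\le jr/n$. Then $\Lambda(\mathcal H_j)\ge cn^{-d}$, and $\phi(W\cap H)\ge c$ on $\mathcal H_j$. If $\eps$ is small, hyperplanes from different classes do not meet in $W$.

Consider the event that exactly $n$ splits occur before time $1$, the $j$th by a member of $\mathcal H_j$. Its probability is at least $e^{-(n+1)\lambda(W)}(cn^{-d})^n/n!$, and on it $X_1\ge cn-C$. Together with \eqref{cheb}, this gives the lower bound.

For the upper bound we construct a supermartingale. Let $x\ge1$ and $N=e^{ax}$, where $a\ge1$ bounds $|\phi|$. Put $U(K)=|K|\lambda(K)+|K|^2$ and $\Delta=U-U_+-U_-\ge0$. We claim that for $L=C_2N^{d+7}$, with $C_2$ large and independent of $x$,
\begin{equation}\label{super}
\int\bigl(e^{x\phi-L\Delta}-1-x\phi\bigr)d\Lambda\le0\qquad\text{for all }K\subset W .
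\end{equation}
Since $d\ge3$, we have
\[
\int(e^{x\phi}-1-x\phi)\,d\Lambda\le N^2\int\phi^2d\Lambda\le CN^2|K|\lambda^2 .
\]
On the hyperplanes of Lemma \ref{lem:geom}(i) we have $\Delta\ge c_0|K|\lambda$, so
\[
\int e^{x\phi}(1-e^{-L\Delta})\,d\Lambda\ge cN^{-1}\lambda\min(1,L|K|\lambda).
\]
These two bounds prove \eqref{super} when $|K|\le c_1N^{-3}$ with $c_1$ small.

Now let $|K|>c_1N^{-3}$. By Lemma \ref{lem:geom}(ii), outside a set of hyperplanes of measure at most $\lambda/(2N)$,
\[
\Delta\ge2|K^+||K^-|\ge(4N)^{-d}|K|^2\ge cN^{-d-6},
\]
and hence $e^{-L\Delta}\le1/(2N)$ if $C_2$ is large. Therefore $\int e^{x\phi-L\Delta}d\Lambda\le\lambda\le\lambda+xm|K|$, which is \eqref{super}.

By \eqref{super}, $\exp(xX_t+L\sum_{K\in\cC_t}U(K))$ is a positive local supermartingale. Fatou's lemma gives $\log\E e^{x\Xi}\le LU(W)\le Ce^{a(d+7)x}$. Markov's inequality with $x=\log w/(a(d+7))$ then yields $\P(\Xi>w)\le e^{-cw\log w}$ for large $w$.
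\end{proof}

\end{document}
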